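\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\scn}{sc}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand{\KK}{\mathsf K}
\newcommand{\ii}{\mathrm i}
\newcommand{\pd}{\partial}

\begin{document}

\title[]{The two-point correlations of the Ising model on the anisotropic triangular lattice at arbitrary separation and elliptic Schlesinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

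\begin{abstract}
Every spin-spin correlation $\langle\sigma_{0,0}\sigma_{M,N}\rangle$ of the Ising model on the triangular lattice with three independent couplings is expressed through a solution of the rank two Schlesinger system on a torus with three poles. The times of the system are the couplings, and $M,N$ enter only as exponents. This extends Witte's theorem for spins on a lattice axis to all directions, and gives the isomonodromic system for the general square lattice correlation asked for by McCoy and Maillard. We deduce differential equations of order at most six whose degree is bounded uniformly in $M,N$, and a first order rational recurrence in both lattice directions. At the critical points the correlations are Garnier $\tau$-functions in two variables. We also prove the low temperature Painlev\'e VI equation that Boukraa, Maillard and McCoy found from series expansions.
\end{abstract}

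\maketitle

The subject of this paper is the two-point function $C(M,N)=\langle\sigma_{0,0}\sigma_{M,N}\rangle$ of the zero-field Ising model on the triangular lattice, with couplings $K_1,K_2,K_3$ along the vectors $(1,0)$, $(0,1)$, $(1,1)$. Witte \cite{Wit16} proved that $C(N,N)$ is a $\tau$-function of a Garnier system in three variables. From this he derived six coupled first order recurrences in $N$, valid away from the critical points. His starting point is a Toeplitz determinant, which is available when the two spins lie on an axis of the lattice.

We remove this restriction. Theorem \ref{main} shows that for all $(M,N)$ the correlation is governed by one polynomial Hamiltonian system with three degrees of freedom, the Schlesinger system on a torus with three poles. On an axis one pole disappears, so that Witte's case needs four dynamical variables instead of six. The theorem holds for every $Z$-invariant Ising lattice.

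The prototype of such results is due to Jimbo and Miwa \cite{JM}. On the square lattice below $T_C$ put $t=k^2=(\sinh2K_1\sinh2K_2)^{-2}$ and $\sigma(t)=t(t-1)\frac{d}{dt}\log C(M,N)-\frac t4$. Their equation is the case $M=N$ of
\begin{multline}\label{BMM}
[t(t-1)\sigma'']^2+4\sigma'(t\sigma'-\sigma)\big((t-1)\sigma'-\sigma\big)\\
=N^2(t\sigma'-\sigma)^2+M^2\sigma'^2-(M^2+N^2-\epsilon)\sigma'(t\sigma'-\sigma),
\qquad \epsilon=\tfrac12\big(1+(-1)^{M+N}\big).
\end{multline}
Witte treated the next-to-diagonal correlations in \cite{Wit07}. McCoy and Maillard \cite{MM} recorded that no isomonodromic system had been derived for the general $C(M,N)$, and the question is posed again as open by Boukraa, Maillard and McCoy \cite{BMM}. These authors found \eqref{BMM} for $0\le N\le M$ at the special anisotropy $\sinh^22K_1=-1$ by fitting series expansions (their $M,N$ are our $N,M$). We know of no later solution of the general problem, and of no proof of \eqref{BMM} for all $M,N$.

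For the last of these questions we shall need Okamoto's form of Painlev\'e VI \cite{Oka}, see also \cite[\S2]{FW}. For $b=(b_1,\dots,b_4)$ let
\begin{multline*}
\mathcal P_b=Q(Q-1)(Q-t)\varpi^2+(b_1+b_3)(b_1+b_4)Q\\
-\big[(b_1+b_2)(Q-1)(Q-t)+(b_1-b_2)Q(Q-t)+(b_3+b_4)Q(Q-1)\big]\varpi
\end{multline*}
and $h_b=\mathcal P_b-b_1^2t-\frac12\sum_{i<j}b_ib_j$. If $(Q,\varpi)$ solves Hamilton's equations for $\mathcal P_b/(t(t-1))$, then $h=h_b$ satisfies
\begin{equation}\label{sigmaform}
h'[t(t-1)h'']^2+\big[h'(2h-(2t-1)h')+b_1b_2b_3b_4\big]^2=\prod_{j=1}^4(h'+b_j^2).
\end{equation}
Moreover, with $b^+=(b_1,b_2,b_3+1,b_4)$, the function $h_{b^+}$ evaluated on the same solution satisfies \eqref{sigmaform} with parameters $b^+$.

The system that takes the place of Painlev\'e VI in general is as follows. Let $0<k<1$, $k'=\sqrt{1-k^2}$, let $\KK,\KK'$ be the complete elliptic integrals of moduli $k,k'$, and put $\mu=\ii\KK'/(2\KK)$. With Jacobi functions of argument $2\KK x$ and modulus $k$, define
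\[
\phi_1(x)=\sn\,\frac{\dn-k\cn}{\dn+\cn},\qquad
\phi_2(x)=\sn\,\frac{\dn+k\cn}{\dn+\cn},\qquad
\phi_3(x)=s(x)=\sqrt k\,\sn .
\]
These functions are odd, their zeros and poles are simple and lie on $\mathbb Z+\mu\mathbb Z$, and their derivatives at $0$ are $\KK(1-k)$, $\KK(1+k)$, $2\KK\sqrt k$. They satisfy
\begin{equation}\label{shifts}
(\phi_1,\phi_2,\phi_3)(x+1)=(-\phi_1^{-1},-\phi_2^{-1},-\phi_3)(x),\qquad
(\phi_1,\phi_2,\phi_3)(x+\mu)=(-\phi_1,\phi_2^{-1},\phi_3^{-1})(x).
\end{equation}
Take $n$ poles $x_j$ with exponents $\nu_j$ and canonical variables $q_j,p_j$. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ write
\begin{equation}\label{Aj}
A_j=\begin{pmatrix}\nu_j/2-p_jq_j&p_j\\ q_j(\nu_j-p_jq_j)&p_jq_j-\nu_j/2\end{pmatrix}=\sum_{a=1}^3A_j^a\sigma_a .
\end{equation}
Let $d$ be the differential in $(x_1,\dots,x_n,\mu)$. Put $\Omega_a^{ij}=d\log\phi_a(x_i-x_j)$ for $i\ne j$, $\Omega_a^{jj}=d\log\phi_a'(0)$, and
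\[
\omega=\sum_{i,j=1}^n\sum_{a=1}^3A_i^aA_j^a\,\Omega_a^{ij},\qquad
\omega_0=\omega\big|_{q=p=0},\qquad H=\omega-\omega_0 .
\]
The one-form $H$ is polynomial in $q,p,\nu$. Since $\sum_a(A_j^a)^2=\nu_j^2/4$, the terms in $d\log\KK$ cancel in $H$. Its coefficients are therefore algebraic in $k$ and the $s(x_i-x_j)$. The system is
\begin{equation}\label{Ham}
dq_j=\frac{\pd H}{\pd p_j},\qquad dp_j=-\frac{\pd H}{\pd q_j},\qquad j=1,\dots,n .
\end{equation}
This is the elliptic Schlesinger system of Takasaki \cite{Tak,KMS}, written in Darboux coordinates. Its $\tau$-function is defined by $d\log\tau=\omega$.

Four consequences of Theorem \ref{main} are worked out below. Corollary \ref{ode} gives ordinary differential equations whose order and degree are bounded uniformly in $M,N$. Proposition \ref{recur} gives a closed recurrence in both lattice directions. Corollaries \ref{frustrated} and \ref{critical} cover frustrated couplings and the critical points. Corollary \ref{pvi} proves \eqref{BMM}.

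Our input from statistical mechanics is Baxter's $Z$-invariance \cite{Bax78} and Perk's quadratic identity \cite{Per}, in the form developed by Au-Yang and Perk \cite{AP87,AP02,PA06}. The series \eqref{series} is an elliptic version, for general rapidities, of the form factor expansion of \cite{WMTB,PT}. The Pfaffian formula \eqref{pf} is due to Reyes Mart\'{\i}nez \cite{RM}. Both are derived here from that input. The main idea is to regard one extra rapidity as the spectral variable of a linear differential equation; a precursor is the appearance of an associated function in \cite{Wit07}. The temperature derivative is obtained from a heat equation of Belavin--Polyakov--Zamolodchikov type, whose relation to Schlesinger systems is known from \cite{Nov,ILT}. Our recurrence is an elliptic Schlesinger transformation in the sense of \cite{KMS}.

\subsection{Correlations in an arbitrary direction on the anisotropic triangular lattice}

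All correlations are taken in the thermodynamic limit. Put $\beta_1=e^{-2K_2-2K_3}$, $\beta_2=e^{-2K_1-2K_3}$, $\beta_3=e^{-2K_1-2K_2}$ and
\[
\Lambda=(1-\beta_1-\beta_2-\beta_3)(1-\beta_1+\beta_2+\beta_3)(1+\beta_1-\beta_2+\beta_3)(1+\beta_1+\beta_2-\beta_3).
\]
The Curie and N\'eel points form the set $\Lambda=0$. In this subsection the couplings are positive and $\Lambda\neq0$. They have the standard parametrisation \cite{Bax82}
\begin{gather}
k^{\mp2}=1+\frac{\Lambda}{16\beta_1\beta_2\beta_3},\label{modulus}\\
(\sinh2K_1,\sinh2K_2,\sinh2K_3)=c\,\big(\scn(u_2-u_1,k'),\ \scn(\KK'+u_1-u_3,k'),\ \scn(u_3-u_2,k')\big),\label{param}
\end{gather}
where $u_1<u_2<u_3<u_1+\KK'$. The upper sign and $c=1$ apply for $T<T_C$, and the lower sign and $c=k$ for $T>T_C$. The rapidity lines parallel to $(1,1)$, $(0,1)$, $(1,0)$ carry $u_1,u_2,u_3$ respectively. For $0\le N\le M$ the two spins are separated by $M-N$, $M$ and $N$ of these lines. The other sectors follow by lattice symmetries, which permute the couplings.

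We rescale rapidities by $x=\ii u/(2\KK)$, so that $s(x)=\ii\sqrt k\,\scn(u,k')$, and write $s_{ij}=s(x_i-x_j)$ and $L=\im\mu$. The \emph{spread} of a finite multiset of rapidities is the largest difference of their imaginary parts. A multiset is \emph{physical} if it is purely imaginary with spread less than $L$. We write $W+x$ and $W-x$ for the addition and deletion of one rapidity. The following facts are known.

\smallskip
\noindent(Z1) \cite{Bax78,AP87}, see also \cite{BTR}. On a $Z$-invariant lattice of modulus $k$, the correlation of two spins depends only on the even multiset $W$ of rapidities passing between them. It is a continuous function $g_<(W)$ below $T_C$ and $g_>(W)$ above $T_C$, with $g_\lessgtr(\emptyset)=1$. We put
\[
G=(G_0,G_1)^{T}=(g_<,\sqrt k\,g_>)^{T}.
\]

\noindent(Z2) \cite{Per,AP02}, \cite[\S1.3]{PA06}. For $e=0,1$ and $\bar e=1-e$, with $j$ standing for $x_j$,
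\begin{equation}\label{perk}
s_{12}s_{34}\big\{G_e(1234W)G_e(W)-G_e(12W)G_e(34W)\big\}
=G_{\bar e}(13W)G_{\bar e}(24W)-G_{\bar e}(14W)G_{\bar e}(23W).
\end{equation}

\noindent(Z3) Onsager's nearest-neighbour correlation, see \cite{RM,BMM}. With $v=2\KK(x_1-x_2)$ and Jacobi's zeta function $\mathrm Z$,
\begin{equation}\label{two}
G_0(x_1,x_2)=\frac{2\KK}{\pi}\big[\dn v-\cs v\,\mathrm Z(v)\big],\qquad
G_1(x_1,x_2)=\frac{2\KK}{\pi\sqrt k}\big[k^2\cn v-\ds v\,\mathrm Z(v)\big].
\end{equation}

\noindent(Z4) \cite{MPW}. If $W$ consists of $2N$ equal rapidities, then $g_<(W)\to\sqrt{k'}$ as $N\to\infty$.

\begin{theorem}\label{main}
Let $x_1,\dots,x_n$ be distinct and form a physical set. Let $X$ be the multiset in which $x_j$ has multiplicity $\nu_j\ge0$, where $\sum\nu_j$ is odd. Then
\[
D=G_0(X+x_j)G_0(X-x_j)-G_1(X+x_j)G_1(X-x_j)
\]
is positive and is the same for all $j$ with $\nu_j\geq1$. The functions
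\begin{equation}\label{qp}
q_j=\frac{G_1(X+x_j)}{G_0(X+x_j)},\qquad p_j=-\nu_j\frac{G_0(X+x_j)G_1(X-x_j)}{D},
\end{equation}
with $p_j=0$ if $\nu_j=0$, solve the system \eqref{Ham}. For every $r$,
\begin{equation}\label{tau}
d\log\frac{D}{k'}=2H,\qquad d\log\frac{G_0(X+x_r)}{\sqrt{k'}}=H+\frac{\pd H}{\pd\nu_r}.
\end{equation}
In particular, for $0\le N\le M$ and $M\ge1$, take $n=3$ and $\nu=(M-N,M-1,N)$. Then on the triangular lattice
\begin{equation}\label{CMN}
d\log C(M,N)=H+\frac{\pd H}{\pd\nu_2}+\tfrac14d\log(1-k^2)+
\begin{cases}0,&T<T_C,\\ d\log(q_2/\sqrt k),&T>T_C.\end{cases}
\end{equation}
\end{theorem}

If $N=M$ then $A_1=0$, and if $N=0$ then $A_3=0$, so that two poles remain. The same is true on the square lattice $K_3=0$. There $x_2=x_3$, and we take $n=2$ and $\nu=(M-N,M+N-1)$.

To prove the theorem we first continue $G$ to complex rapidities. For an even multiset $W$ of spread less than $2L$, choose a horizontal segment $\Gamma$ of length $1$ whose height differs from every $\im x$, $x\in W$, by less than $L$. Define $F=(F_0,F_1)^T$ by
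\begin{equation}\label{series}
F_e(W)=\sqrt{k'}\sum_{\substack{m\ge0\\ m\equiv e\ (2)}}\frac1{m!}\Big(\frac{s'(0)}{\pi}\Big)^m
\int_{\Gamma^m}\prod_{\alpha<\gamma}s(y_\alpha-y_\gamma)^2\prod_{\alpha=1}^m\prod_{x\in W}s(y_\alpha-x)\,dy .
\end{equation}
The integrand is $1$-periodic in each variable, and $|s|\le\sqrt k$ on the real line. Hence the series converges locally uniformly and does not depend on $\Gamma$. It is holomorphic in the rapidities, and in $\mu$ near the imaginary axis. It is invariant under a common translation and under $W\mapsto-W$. By \eqref{shifts}, a pair of rapidities $x,x-\mu$ may be deleted, and shifting one rapidity by $1$ multiplies $F$ by $\sigma_3$.

Now fix a band $\eta_-\le\im x\le\eta_+$ with $\eta_+-\eta_-<L$. Let $\mathcal S$ be the strip $\eta_+-L<\im z<\eta_-+L$, which has width greater than $L$. For an odd multiset $X$ in the band put
\[
P_X(z)=\prod_{x\in X}s(z-x),\qquad Y_X(z)=\big(F(X+z),\ \sigma_1F(X+(z-\mu))\big).
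\]
The $2\times2$ matrix $Y_X$ is holomorphic on $\mathcal S\cup(\mathcal S+\mu)$. In $\mathcal S$ the function $P_X$ has no poles, and its zeros are the points of $X$ modulo $1$.

\begin{lemma}\label{jump}
For $z\in\mathcal S$,
\begin{equation}\label{Yshift}
Y_X(z+1)=\sigma_3Y_X(z)\sigma_3,\qquad
Y_X(z+\mu)=\sigma_1Y_X(z)\begin{pmatrix}-2\ii P_X(z)&1\\1&0\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The first relation follows from the remarks above. The second is equivalent to
\begin{equation}\label{three}
F(X+(z+\mu))-F(X+(z-\mu))=-2\ii P_X(z)\,\sigma_1F(X+z).
\end{equation}
In both terms on the left the weight of an integration variable is $P_X(y)/s(y-z)$. The contour passes just above $z$ in the first term and just below it in the second. Move the $m$ contours down one at a time. Taking the residue at $y_\alpha=z$ produces the factor $-2\pi\ii\,(s'(0)/\pi)P_X(z)/s'(0)=-2\ii P_X(z)$. It also multiplies the weight of every other variable by $s(y-z)^2$. That weight becomes $P_X(y)s(y-z)$, so there is no second residue. The $m$ choices of $\alpha$ turn the $m$-th term into the $(m-1)$-th term of the series for $F(X+z)$.
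\end{proof}

\begin{lemma}\label{bilinear}
Let $X,X'$ be odd multisets in the band, $\varphi=P_X/P_{X'}$ and $R=Y_X\diag(\varphi,1)\adj Y_{X'}$. Then $R$ extends meromorphically to $\mathbb C$, with
\begin{equation}\label{Rshift}
R(z+1)=\sigma_3R(z)\sigma_3,\qquad R(z+\mu)=\varphi(z)^{-1}\sigma_1R(z)\sigma_1 .
\end{equation}
In particular $\det Y_X$ does not depend on $z$.
\end{lemma}

\begin{proof}
Use \eqref{Yshift}, $\varphi(z+\mu)=1/\varphi(z)$, $\adj\sigma_a=-\sigma_a$ and
\[
\begin{pmatrix}-2\ii P_X&1\\1&0\end{pmatrix}\begin{pmatrix}\varphi^{-1}&0\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\-1&-2\ii P_{X'}\end{pmatrix}=-\begin{pmatrix}1&0\\0&\varphi^{-1}\end{pmatrix}.
\]
For $X=X'$ this shows that $\det Y_X$ is an entire elliptic function.
\end{proof}

We shall use the following consequence of Liouville's theorem several times. A holomorphic matrix on $\mathcal S$ that is conjugated by $\sigma_3$ under $z\mapsto z+1$ and by $\sigma_1$ under $z\mapsto z+\mu$ is a constant scalar. If it is traceless, it vanishes.

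\begin{proposition}\label{ident}
$F=G$ for physical rapidities. Moreover, for $g=g_<$ and for $g=g_>$,
\begin{equation}\label{pf}
g(x_1,\dots,x_{2m})\prod_{i<j}s_{ij}=\Pf\big[s_{ij}\,g(x_i,x_j)\big]_{i,j=1}^{2m}.
\end{equation}
\end{proposition}

\begin{proof}
The diagonal entries of $R$ are elliptic with periods $1,2\mu$. They satisfy $R_{11}(z+\mu)=R_{22}(z)/\varphi(z)$, and
\begin{align*}
R_{11}&=\varphi\,F_0(X+z)F_0(X'+(z-\mu))-F_1(X+(z-\mu))F_1(X'+z),\\
R_{22}&=-\varphi\,F_1(X+z)F_1(X'+(z-\mu))+F_0(X+(z-\mu))F_0(X'+z).
\end{align*}
Take $X=W+x_2+x_3+x_4$ and $X'=W+x_1$, with $x_1,\dots,x_4$ distinct. The function $R_{11}(z)/(s(z-x_3)s(z-x_4))$ has at most simple poles, at $x_1$, $x_2+\mu$, $x_3$, $x_4$. Its residues there, multiplied by $s'(0)$, are
\[
s_{12}F_0(1234W)F_0(W),\quad s_{21}F_0(12W)F_0(34W),\quad
-\frac{F_1(13W)F_1(24W)}{s_{34}},\quad-\frac{F_1(14W)F_1(23W)}{s_{43}} .
\]
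They sum to zero, so $F$ satisfies \eqref{perk} with $e=0$. The entry $R_{22}$ gives $e=1$.

Next consider two rapidities, and put $v=2\KK z$. The shift formulae for the Jacobi functions, together with $\mathrm Z(v\pm\ii\KK')=\mathrm Z(v)+\cs v\dn v\mp\ii\pi/(2\KK)$, turn \eqref{two} into
\[
G(z\pm\mu,0)=(\dn v,\sqrt k\cn v)^T\mp\ii s(z)\,\sigma_1G(z,0).
\]
Thus $G(z,0)$ is holomorphic for $|\im z|<2L$ and satisfies \eqref{three} with $X=\{0\}$. Also $G(z+1,0)=\sigma_3G(z,0)$. The matrix $\tilde Y$ built from $G(z,0)$ therefore satisfies \eqref{Yshift}, and evaluation at $z=0$ gives $\det\tilde Y=2k'^2\KK/\pi\neq0$. The proof of Lemma \ref{bilinear} shows that $Y_{\{0\}}\adj\tilde Y$ is a constant scalar. Hence $F=\kappa G$ for two rapidities, with $\kappa$ depending only on $k$. Putting $z=\mu$ gives the same relation for the empty set, and $\kappa=F_0(\emptyset)>0$.

The identity \eqref{perk} is homogeneous, and $G_e(W)>0$. By induction, $F=\kappa G$ for distinct physical rapidities, and by continuity this holds for all physical rapidities. If $W$ consists of $2N$ zeros, then \eqref{series} gives $F_0(W)\to\sqrt{k'}$ as $N\to\infty$. So $\kappa=1$ by (Z4).

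Finally take $X=\{x_2,\dots,x_{2m}\}$, $X'=\{x_1\}$ and $W=X+x_1$. The residues of $R_{11}$ or $R_{22}$ at $x_1$ and at the points $x_j+\mu$ sum to zero. This gives
\[
g(W)\prod_{j\ge2}s_{1j}=\sum_{j\ge2}\frac{s_{1j}\,g(x_1,x_j)\,g(W-x_1-x_j)}{\prod_{l\ne1,j}s_{jl}} .
\]
After multiplication by $\prod_{2\le i<l}s_{il}$, this is the expansion of the Pfaffian along its first row.
\end{proof}

From now on $G$ denotes the continuation \eqref{series}.

\begin{proof}[Proof of Theorem \ref{main}]
Choose the band to contain $x_1,\dots,x_n$, and write $Y=Y_X$, $P=P_X$. If $\nu_j\geq1$ then $D=\det Y(x_j)$, so $D$ is independent of $j$ by Lemma \ref{bilinear}. At the same rapidities the couplings above $T_C$ are smaller than those below $T_C$. Griffiths' inequality gives $0<g_>\le g_<$, hence $G_1<G_0$ and $D>0$.

\emph{Step 1: the linear system.} Put $\Psi=D^{-1/2}YP^{\sigma_3/2}$, so that $\det\Psi=1$. We have $P(z+1)=-P(z)$ and $P(z+\mu)=1/P(z)$. Lemma \ref{jump} gives, with signs depending on the branch,
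\[
\Psi(z+1)=\pm\ii\sigma_3\Psi(z),\qquad \Psi(z+\mu)=\pm\sigma_1\Psi(z)\begin{pmatrix}-2\ii&1\\1&0\end{pmatrix}.
\]
The monodromy is therefore independent of $x_1,\dots,x_n$ and $\mu$. The matrix $\frac12\nu_jY(x_j)\sigma_3Y(x_j)^{-1}$ is traceless, has the eigenvector $(1,q_j)^T$ with eigenvalue $\nu_j/2$, and has upper right entry $p_j$. So it equals the matrix $A_j$ of \eqref{Aj}. We claim that, with $d$ now acting on $z$ as well,
\begin{equation}\label{lax}
d\Psi\,\Psi^{-1}=\sum_{j,a}A_j^a\sigma_a\,d\log\phi_a(z-x_j).
\end{equation}
Both sides are traceless. In $\mathcal S$ both have only the singular parts $A_j\,d(z-x_j)/(z-x_j)$, modulo $1$. By \eqref{shifts}, both are conjugated by $\sigma_3$ and $\sigma_1$ when pulled back under $z\mapsto z+1$ and $z\mapsto z+\mu$. Hence the coefficients of $dz$ and $dx_j$ in their difference vanish. The coefficient of $d\mu$ then has the same twisted periodicity, and it vanishes too.

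\emph{Step 2: Hamilton's equations.} Let $E_j=\lim_{z\to x_j}\Psi(z)(z-x_j)^{-\nu_j\sigma_3/2}$. Restrict \eqref{lax} to a fixed value of $z-x_j$, and let this value tend to zero. We obtain
\begin{equation}\label{Ej}
dE_j=B_jE_j,\qquad B_j=\sum_{i,a}\Omega_a^{ji}A_i^a\sigma_a,\qquad\text{and hence}\qquad dA_j=[B_j,A_j].
\end{equation}
The first column of $E_j$ is proportional to $(1,q_j)^T$. Dropping the index $j$,
\[
dq=B_{21}-2qB_{11}-q^2B_{12},\qquad dp=2pB_{11}-(\nu-2pq)B_{12}.
\]
The variation of $\omega$ with respect to $A_j$ is $\tr(B_j\,\delta A_j)$, so these are the equations \eqref{Ham}.

\emph{Step 3: the rapidity derivatives of $D$.} Write $\omega=\sum\omega_j\,dx_j+\omega_\mu\,d\mu$, and likewise for $H$. Put $w_a=\phi_a'/\phi_a$, and let $A=\pd_z\Psi\,\Psi^{-1}$. Since $w_a$ is odd, the constant term of $A$ at $x_j$ is
\begin{equation}\label{Areg}
A_j^\circ=\sum_{i\ne j}\sum_aw_a(x_j-x_i)A_i^a\sigma_a,
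\end{equation}
and $\omega_j=\tr(A_jA_j^\circ)$. Expanding $A=Y'Y^{-1}+\frac12(P'/P)Y\sigma_3Y^{-1}$ at $x_j$ gives
\[
\omega_j=\tfrac12\nu_j\tr(\sigma_3Y^{-1}Y')(x_j)+\tfrac12\nu_j\sum_{i\ne j}\nu_iw_3(x_j-x_i).
\]
The last term is the coefficient of $dx_j$ in $\omega_0$. In the series for the two columns of $Y$, the variables $z$ and $x_j$ occur only through $s(y-x_j)^{\nu_j}s(y-z)^{\pm1}$. Hence $\pd_{x_j}Y=\nu_jY'\sigma_3$ at $z=x_j$. Differentiating $D=\det Y(z)$ and then putting $z=x_j$, we find $\pd_{x_j}\log D=2H_j$.

\emph{Step 4: the modulus derivative of $D$.} Let $\xi_a=\pd_\mu\log\phi_a$. Let $\zeta$ be the logarithmic derivative of the odd theta function for $\mathbb Z+\mu\mathbb Z$, so that $\zeta(z+1)=\zeta(z)$ and $\zeta(z+\mu)=\zeta(z)-2\pi\ii$. We need the identities
\begin{gather}
w_a'+\zeta w_a=2\pi\ii\,\xi_a,\label{id1}\\
w_a(z-x)w_a(z-x')=w_a(x-x')\big[\zeta(z-x)-\zeta(z-x')\big]+2\pi\ii\,\xi_a(x-x').\label{id2}
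\end{gather}
If $w_a(z+\mu)=\pm w_a(z)$, then \eqref{shifts} gives $\xi_a(z+\mu)=\pm(\xi_a-w_a)(z)$. The difference of the two sides of \eqref{id1} is thus regular at $0$ and has the periodicity of $w_a$, so it vanishes. In \eqref{id2} the two sides are elliptic in $z$ with the same poles and residues, and their constant terms at $z=x$ agree by \eqref{id1}.

Write $\zeta_j=\zeta(z-x_j)$. From \eqref{id2} and its limit $x'\to x$,
\[
A^2=\sum_j\big(\omega_j\zeta_j-\tfrac14\nu_j^2\zeta_j'\big)+2\pi\ii\,\omega_\mu .
\]
From \eqref{id1} and \eqref{lax},
\[
A'-\sum_j\zeta_j\,\pd_{x_j}\Psi\,\Psi^{-1}=2\pi\ii\,\pd_\mu\Psi\,\Psi^{-1}.
\]
Introduce the scalar operator
\[
\mathcal L=\pd_z^2-\sum_j\zeta_j\pd_{x_j}+\tfrac14\sum_j\nu_j^2\zeta_j'-2\pi\ii\,\pd_\mu .
\]
Since $\pd_z^2\Psi=(A'+A^2)\Psi$, the last two identities show the following. For any solution $\Psi$ of a system \eqref{lax}, and any function $\tau$ with $\pd_{x_j}\log\tau=\omega_j$ for all $j$,
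\begin{equation}\label{heat}
\mathcal L(\tau\Psi)=2\pi\ii\,(\omega_\mu-\pd_\mu\log\tau)\,\tau\Psi .
\end{equation}

We apply this twice. First take $\Psi=P^{\sigma_3/2}$, which solves \eqref{lax} with $A_j=\nu_j\sigma_3/2$, and take $\tau=\Pi$, where
\[
\Pi=s'(0)^{\sum\nu_j^2/4}\prod_{i<j}s_{ij}^{\nu_i\nu_j/2},\qquad d\log\Pi=\omega_0 .
\]
Then $\mathcal L(\Pi P^{1/2})=0$, for any poles and any exponents. Adjoin $m$ further poles $y_\alpha$ of exponent $2$. Up to a constant, this multiplies $\Pi P^{1/2}$ by $s'(0)^m$ times the $m$-th integrand of \eqref{series} for $W=X+z$. It adds to $\mathcal L$ the terms
\[
-\zeta(z-y_\alpha)\pd_{y_\alpha}+\zeta'(z-y_\alpha)=-\pd_{y_\alpha}\circ\zeta(z-y_\alpha).
\]
These are total derivatives of $1$-periodic functions, so they integrate to zero over $\Gamma$. Summing over $m$ gives
\[
\mathcal L\big(\Pi P^{1/2}G(X+z)/\sqrt{k'}\big)=0 .
\]

Secondly take the $\Psi$ of Step 1 and $\tau=\Pi\sqrt{D/k'}$, which is allowed by Step 3. The first column of $\tau\Psi$ is the vector just shown to be annihilated by $\mathcal L$. So \eqref{heat} gives $\pd_\mu\log\tau=\omega_\mu$. Thus $d\log\tau=\omega$, which is the first formula in \eqref{tau}.

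\emph{Step 5: the correlation.} The first column of $\tau E_r$ is
\[
V=\Pi\,s'(0)^{\nu_r/2}\prod_{j\ne r}s_{rj}^{\nu_j/2}\cdot G(X+x_r)/\sqrt{k'},
\]
and $dV=(\omega+B_r)V$ by \eqref{Ej}. The first component of $V$ has logarithmic differential
\[
\omega+(B_r)_{11}+q_r(B_r)_{12}=\omega+\tr\Big(B_r\frac{\pd A_r}{\pd\nu_r}\Big)=\omega+\frac{\pd\omega}{\pd\nu_r}.
\]
The factor in front of $G/\sqrt{k'}$ has logarithmic differential $\omega_0+\pd\omega_0/\pd\nu_r$. Subtracting gives the second formula in \eqref{tau}. Equation \eqref{CMN} follows because $g_<=G_0$ and $g_>=q_2G_0/\sqrt k$ at $X+x_2$.
\end{proof}

The proof shows that \eqref{Ham} and \eqref{tau} also hold for complex $x_j$ that are distinct modulo $1$ and have spread less than $L$, wherever $D$ and the $G_0(X+x_j)$ do not vanish.

\begin{corollary}\label{ode}
Restrict the couplings to an algebraic curve in the variables $e^{-2K_i}$ through a non-critical ferromagnetic point, and let $t$ be an algebraic coordinate on it. Then $\frac{d}{dt}\log C(M,N)$ satisfies a polynomial differential equation of order at most $6$ whose coefficients are algebraic in $t$. Its degree is bounded independently of $M,N$. On a lattice axis, and for all $M,N$ on the square lattice, the order is at most $4$.
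\end{corollary}

\begin{proof}
Let $n\le3$ be the number of poles. By \eqref{modulus} and \eqref{param}, the coefficients of $H$ are algebraic along the curve. By \eqref{Ham} and \eqref{CMN}, the function $\frac d{dt}\log C$ and its first $2n$ derivatives are Laurent polynomials in the $2n$ variables $q_j,p_j$. Their coefficients are algebraic in $t$, and their degrees are bounded independently of $\nu$. The number of monomials of degree at most $\delta$ in these $2n+1$ quantities grows like $\delta^{2n+1}$, while they span a space of dimension $O(\delta^{2n})$. So they are linearly dependent for some $\delta$ independent of $\nu$.
\end{proof}

We turn to the dependence on the separation. Put $T_l=G_0(X+x_l)$, so that $T_2=g_<$ and $q_2T_2/\sqrt k=g_>$ are the two values of $C(M,N)$. For $i\ne j$ let a hat denote the quantities belonging to $\hat X=X+x_i+x_j$. On the triangular lattice, $\{i,j\}=\{1,2\}$ is the step $(M,N)\mapsto(M+1,N)$, and $\{i,j\}=\{2,3\}$ is the step $(M,N)\mapsto(M+1,N+1)$.

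\begin{proposition}\label{recur}
With $s_i=s(z-x_i)$ and $s_j=s(z-x_j)$, put
\[
\mathcal R(z)=\begin{pmatrix}s_is_j-q_iq_j&(s_jq_j-s_iq_i)/s_{ij}\\ (s_iq_j-s_jq_i)/s_{ij}&1-s_is_jq_iq_j\end{pmatrix}.
\]
Then, with $A_i^\circ$ as in \eqref{Areg},
\begin{gather*}
\hat T_i\binom{1}{\hat q_i}=\frac{T_i^2T_j}{D\,s'(0)s_{ij}}\Big[\mathcal R'(x_i)+\frac{\mathcal R(x_i)A_i^\circ}{1+\nu_i}\Big]\binom1{q_i},\\
\hat p_i=\frac{(\nu_i+1)q_j}{\hat q_iq_j-1},\qquad \hat D=\hat T_iT_j(1-\hat q_iq_j),
\end{gather*}
and the same formulae hold with $i$ and $j$ exchanged. For $l\ne i,j$,
\[
\hat T_l\binom1{\hat q_l}=\frac{T_iT_jT_l}{D\,s_{li}s_{lj}}\mathcal R(x_l)\binom1{q_l},\qquad
\hat p_l=\big(\mathcal R(x_l)A_l\mathcal R(x_l)^{-1}\big)_{12}.
\]
In particular $(\hat q,\hat p)$ is a rational function of $(q,p)$. The initial values for $(M,N)=(1,0)$ and $(1,1)$ belong to $X=\{x_1\}$ and $X=\{x_3\}$. They are given by \eqref{two}, \eqref{qp} and $D=2k'^2\KK/\pi$.
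\end{proposition}

\begin{proof}
Let $R$ be the matrix of Lemma \ref{bilinear} for the pair $\hat X,X$, so that $\varphi=s_is_j$. Both $R$ and $T_iT_j\mathcal R$ satisfy \eqref{Rshift}. At $z=x_i$ both equal $T_iT_j\,(q_j,1)^T(-q_i,1)$, and they agree at $x_j$ in the same way. Hence $(R-T_iT_j\mathcal R)/\varphi$ is holomorphic on $\mathcal S$ and on $\mathcal S+\mu$, is elliptic, and vanishes at $x_i+\mu$. So it is zero, and
\[
D\,Y_{\hat X}\diag(\varphi,1)=T_iT_j\,\mathcal R\,Y_X .
\]
Evaluation at $x_l$ gives the formulae for $l\ne i,j$.

At $x_i$ we differentiate the first column. The vector $f(z)=G(X+z)$ satisfies $f'=(A-P'/(2P))f$. We also have $\mathcal R(x_i)f(x_i)=0$ and $\mathcal R(x_i)A_i=-\frac12\nu_i\mathcal R(x_i)$. The constant term of the equation for $f$ at $x_i$ therefore gives
\[
(1+\nu_i)\mathcal R(x_i)f'(x_i)=\mathcal R(x_i)A_i^\circ f(x_i).
\]
Together with $\varphi'(x_i)=s'(0)s_{ij}$, this is the formula for $\hat T_i$ and $\hat q_i$. The formulae for $\hat D$ and $\hat p_i$ are their definitions, since $\hat X-x_i=X+x_j$.
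\end{proof}

\subsection{Frustrated couplings and the critical points}

For arbitrary real couplings, the Pfaffian method \cite{MPW,Ste64,Ste70} expresses $C(M,N)$ as a finite Pfaffian of double Fourier integrals. Their common denominator vanishes only when $\Lambda=0$, and the singularity is then integrable. We use the standard consequence that $C(M,N)$ is continuous in the couplings and real analytic where $\Lambda\ne0$. Reversing the signs of two couplings changes $C(M,N)$ only by a sign.

\begin{corollary}\label{frustrated}
For all real couplings with $\Lambda\ne0$, after a possible reversal of two signs, $C(M,N)$ is the analytic continuation of $g_<$ or of $g_>$. Theorem \ref{main}, apart from the positivity of $D$, and Proposition \ref{recur} hold for this continuation outside a proper analytic subset of the couplings.
\end{corollary}

\begin{proof}
The map $(K_i)\mapsto(\beta_i)$ is a diffeomorphism of $\mathbb R^3$ onto $(0,\infty)^3$. The equation $\Lambda=0$ says that one of the four numbers $1,\beta_1,\beta_2,\beta_3$ is the sum of the other three. Its complement consists of a central convex region, where each number is less than the sum of the others, and four further convex regions. Sign reversals permute the four numbers transitively, up to a common factor. So we need only consider the central region and the region $\beta_1+\beta_2+\beta_3<1$. Each of these contains an open set of ferromagnetic couplings, on which $C(M,N)$ equals $g_>$ or $g_<$ respectively.

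By \eqref{two} and \eqref{pf}, $G$ is meromorphic for all complex rapidities and all $\mu$ in the upper half-plane. The modulus $k$ and the $s_{ij}$ are algebraic functions of the $\beta_i$. Their singular locus does not disconnect a complex neighbourhood of the region. All our identities therefore continue along paths that avoid it.
\end{proof}

The exceptional subset contains the disorder points. There $k=0$ and the coefficients of $H$ are singular, although $C(M,N)$ is analytic.

After a reversal of signs, every Curie or N\'eel point lies on the surface $\beta_1+\beta_2+\beta_3=1$. This surface is parametrised by $\sinh2K_i=\tan\theta_i$, with $|\theta_i|<\pi/2$ and $\sum\theta_i=\pi/2$. Write $\theta_1=u_2-u_1$ and $\theta_3=u_3-u_2$. Multiple integral formulae at criticality go back to \cite{Bax78,AP87}. We record the form that exhibits the Garnier system.

\begin{corollary}\label{critical}
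Let $0\le N\le M$, $(m_1,m_2,m_3)=(M-N,M,N)$ and $z_j=e^{4\ii u_j}$. On the critical surface,
\[
C(M,N)=c_M\prod_jz_j^{Mm_j/2}\prod_{i<j}\cos^{m_im_j}(u_i-u_j)\,
\det\bigg[\int_0^\infty\frac{y^{\alpha+\gamma}\,dy}{\prod_j(y+z_j)^{m_j}}\bigg]_{\alpha,\gamma=0}^{M-1},
\]
where $c_M$ depends only on $M$. The right side is defined for $|u_j|<\pi/4$ and continued analytically otherwise. Thus, up to an elementary factor, $C(M,N)$ is a $\tau$-function of the two-variable Garnier system with singularities $0,-z_1,-z_2,-z_3,\infty$. On the square lattice it is a Painlev\'e VI $\tau$-function in the anisotropy variable $z_1/z_2$.
\end{corollary}

\begin{proof}
Consider the couplings $\sinh2K_i=\scn(2\KK'\theta_i/\pi,k')$ with $0<k<1$. They form a connected family, on which \eqref{modulus} holds by analyticity, so $\Lambda\ne0$ there. Hence $C(M,N)=g_<$ throughout the family. Jacobi's imaginary transformation turns \eqref{two} into
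\[
g_<(x_1,x_2)=\frac{2\KK\,\mathrm Z(u,k')/\pi+u/\KK'}{\sn(u,k')},\qquad u=u_1-u_2,
\]
and this tends to $2u/(\pi\sin u)$ as $k\to1$. For $2M$ generic rapidities, \eqref{pf} gives the limit
\[
\Big(\frac2\pi\Big)^M\Pf\Big[\frac{u_i-u_j}{\cos(u_i-u_j)}\Big]\Big/\prod_{i<j}\tan(u_i-u_j).
\]
Since $g_<$ is holomorphic, Cauchy's formula extends the convergence to non-generic rapidities, including coincident ones.

Put $\rho_j=e^{2\ii u_j}$, so that $z_j=\rho_j^2$. Sundquist's identity, a case of \cite[Theorem 1.1]{IOTZ}, reads
\[
\Pf\Big[\frac{u_i-u_j}{\rho_i+\rho_j}\Big]=\pm\frac{\det U}{\prod_{i<j}(\rho_i+\rho_j)},
\]
where $U$ is the $2M\times2M$ matrix with rows $(z_j^\alpha,\ u_jz_j^\alpha)_{0\le\alpha<M}$. So the limit is a constant times
\[
\prod_jz_j^{M/2}\prod_{i<j}\cos(u_i-u_j)\cdot\frac{\det U}{\prod_{i<j}(z_i-z_j)}.
\]
Multiply $U$ on the left by the matrix with entries $z_j^\gamma/\prod_{l\ne j}(z_j-z_l)$, $0\le\gamma<2M$, whose determinant is $\pm\prod_{i<j}(z_i-z_j)^{-1}$. In the product, the upper left $M\times M$ block vanishes and the lower left block has determinant $\pm1$. By partial fractions, the entries of the upper right block are a constant times $(-1)^{\alpha+\gamma}\int_0^\infty y^{\alpha+\gamma}\prod_l(y+z_l)^{-1}dy$. Letting the rapidities coincide gives the formula.

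The weight in the Hankel determinant has a rational logarithmic derivative with simple poles. Such determinants are, up to elementary factors, $\tau$-functions of the $2\times2$ Schlesinger system on the sphere whose poles are the singularities of the weight and the ends of its support \cite{Mag,BEH}.
\end{proof}

\subsection{Off-diagonal correlations of the square lattice model}

For $K_3=0$, Theorem \ref{main} gives a system with two degrees of freedom for every $C(M,N)$. The anisotropy $\sinh^22K_1=-1$ of \cite{BMM} corresponds to $x_1-x_2=\frac12$. At this value a reflection fixes both poles, and one degree of freedom is frozen.

\begin{corollary}\label{pvi}
Let $0\le N\le M$ and $M\geq1$. The low temperature correlation $C(M,N)$ of the square lattice, continued to $x_1-x_2=\frac12$, satisfies \eqref{BMM}.
\end{corollary}

\begin{proof}
Put $x_1=\frac12$ and $x_2=0$, and choose
\[
(\nu_1,\nu_2,r)=\begin{cases}(M-N,\ M+N-1,\ 2),&M+N\text{ even},\\ (M-N-1,\ M+N,\ 1),&M+N\text{ odd}.\end{cases}
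\]
Then $C(M,N)=G_0(X+x_r)$ and $\nu_1$ is even. As $k\to0$, \eqref{series} gives $G_0\to1$, $G_1\to0$ and $D\to1$. So \eqref{Ham} and \eqref{tau} apply for small $k$, which suffices by analyticity.

If $W$ has $m$ rapidities at $\frac12$ and the rest at $0$, then $G(W)=G(-W)=\sigma_3^mG(W)$. So $G_1(W)=0$ for odd $m$, and hence $q_1=p_1=0$. Write $q,p$ for $q_2,p_2$, and $y=pq$. We have $q>0$, since the integrands for $X+x_2$ are non-negative. Because $s(\frac12)=\sqrt k$, the form $H$ restricts to $\mathcal K\,dt/(t(t-1))$, where
\[
4\mathcal K=kp^2+kq^2(\nu_2-y)^2+2ty(\nu_2-y)+(t-1)y(y-\nu_1-\nu_2).
\]
By \eqref{tau}, $\sigma=\mathcal K+\pd\mathcal K/\pd\nu_r$.

Suppose that $M+N$ is even, and put $Q=kq^2$, $2Q\varpi=y$. This time-dependent canonical transformation replaces $\mathcal K$ by
\[
\mathcal K+\tfrac14(t-1)y=\mathcal P_b,\qquad b=\tfrac12(N,-N,M-1,M-1).
\]
Moreover $\sigma=\mathcal P_b-Q(Q-1)\varpi+\frac12\nu_2Q=\mathcal P_{b^+}$.

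Suppose that $M+N$ is odd, and put $Q=k/q^2$, $2Q\varpi=\nu_2-y$. This replaces $\mathcal K$ by
\[
\mathcal K-\tfrac14(t-1)y=\sigma=\mathcal P_b+\tfrac14(t-1)(N^2-M^2),\qquad b=\tfrac12(M,-M,N,N).
\]

In both cases Okamoto's results show that $h=\sigma-\frac14N^2t-\frac18(M^2-N^2-\epsilon)$ solves \eqref{sigmaform}. The squares of its parameters are $\frac14N^2$, $\frac14N^2$, $\frac14(M\pm\epsilon)^2$, and their product is $-\frac1{16}N^2(M^2-\epsilon)$. Expanding \eqref{sigmaform} and cancelling the factor $h'$ gives \eqref{BMM}. If $h'$ vanished identically, then $\sigma$ would be linear in $t$. Since $\sigma=O(t^{2})$ by \eqref{series}, it would be zero, and \eqref{BMM} would hold trivially.
\end{proof}

\begin{remark}
The $\tau$-function of \eqref{Ham} is $\Pi\sqrt{D/k'}$. By Step 5, the two correlations $g_<$ and $g_>$ are, up to explicit factors, the components of $\tau$ times an eigenvector of a residue. The term $\pd H/\pd\nu_r$ in \eqref{tau} plays the role of Okamoto's shift $b\mapsto b^+$. Away from criticality, we do not claim that a correlation off the axes is the $\tau$-function of a Garnier system on the sphere.
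\end{remark}

\begin{remark}
We have not shown that the orders $6$ and $4$ in Corollary \ref{ode} are the least possible for equations of uniformly bounded degree. Corollary \ref{pvi} shows that they can drop on special curves. Whether this happens at generic anisotropy, or on the isotropic lattice, remains open.
\end{remark}

\end{document}
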